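\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bB}{\overline B}
\newcommand{\bV}{\overline V}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
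\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{On the Integral Representation of Fuchs--Garnier Pairs\\
for the Painlev\'e Equations and Their Higher-Order Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Jimbo--Miwa--Ueno isomonodromy equation of order $2g$, with any matrix size, any number of
poles and any formal monodromy exponents; generic ramified poles are allowed. Let $\Psi$ be its standard
wave function. Let $\Phi$ be the wave function of any other irreducible Fuchs--Garnier (Lax) pair for the
same equation, with coefficients rational in the phase variables, and with singular points and exponential
factors that depend only on the times. We prove that $\Phi(\lambda)\otimes\Phi(\mu)^{-1}$ is an at most
$g$-fold integral of a product of $g$ factors $\Psi(x_i)\otimes\Psi(y_i)^{-1}$. The kernel is holonomic and
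does not depend on the solution of the nonlinear equation. For the six Painlev\'e equations one integration
suffices. This establishes a form of the expectation of Joshi, Kitaev and Treharne that all pairs for one
Painlev\'e equation are related, and extends it to the Garnier and Schlesinger systems.
\end{abstract}

\section{Introduction}

The Painlev\'e equations $P_1,\dots,P_6$ are the simplest nonlinear equations which express that a linear
system in $r\times r$ matrices,
\begin{equation}\label{standard}
\frac{d\Psi}{dx}=A(x)\Psi,\qquad A(x)=\sum_i\sum_{j=1}^{n_i}\frac{A_{ij}}{(x-a_i)^j},
\end{equation}
keeps its monodromy and Stokes data under deformation. This description goes back to R.~Fuchs and Garnier,
and the general theory is due to Jimbo, Miwa and Ueno \cite{JMU}. The independent variables, or
\emph{times}, $t=(t_j)$ are the poles and the coefficients of the exponential factors. The dependent
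variables range over a \emph{phase space} of dimension $2g$. We call \eqref{standard} \emph{standard} if its
poles are of the generic kind, unramified or ramified, specified in Subsection~\ref{phase}. The standard
systems give all six Painlev\'e equations, the Garnier systems with their confluent forms, and the
Schlesinger and Jimbo--Miwa--Ueno equations with regular leading coefficients.

One nonlinear equation arises from many linear systems. Following Joshi, Kitaev and Treharne \cite{JKT1},
we call them Fuchs--Garnier pairs.

\begin{definition}\label{def}
A \emph{Fuchs--Garnier pair} for the isomonodromy equation of \eqref{standard} is a system
\[
\partial\Phi/\partial\lambda=L\Phi,\qquad \partial\Phi/\partial t_j=L_j\Phi
\]
in matrices of any size $n$, which is compatible by virtue of that equation. Its coefficients are rational
in the phase variables, algebraic in $t$, and rational in $\lambda$ or, more generally, on an algebraic
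curve $X'$ with coordinate $\lambda$. The pair is \emph{admissible} if
\begin{enumerate}
\item[(i)] the equation in $\lambda$ is irreducible for generic times and phase variables;
\item[(ii)] its non-apparent singular points and its exponential factors depend on $t$ only.
\end{enumerate}
\end{definition}

The authors of \cite{JKT1} expressed the belief that all pairs for a given Painlev\'e equation are related
by explicit transformations. They confirmed it for several pairs by means of the Laplace transform
\cite{JKT1,JKT2}, continuing the work of Harnad \cite{Har} and Mazzocco \cite{Maz}. Large families of pairs
related in this way were found by Boalch \cite{Bo} and Dou\c cot \cite{Dou}, and the pairs of
\cite{JKT1,JKT2} were recently studied by Eper and Szab\'o \cite{ES}. There are also classification results
for linear systems with few accessory parameters; see Hiroe and Oshima \cite{HO} and Rains \cite{Ra}.

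These works either start from a given transformation or concern pairs that fill a whole moduli space of
connections. A general pair fills only a subvariety, whose codimension can be arbitrarily large. The pairs
of Flaschka and Newell \cite{FN} and of Noumi and Yamada \cite{NY}, which are cut out by symmetries, are
familiar examples. We prove a theorem which needs no information about this subvariety.

\begin{theorem}\label{main}
Let \eqref{standard} be a standard system with phase space of dimension $2g$, and let $\Phi$ be a fundamental
solution of an admissible pair for its isomonodromy equation. There exist constants $y_1,\dots,y_g$, a smooth
affine subvariety $Y$ of the space of $x=(x_1,\dots,x_g)$ depending algebraically on $(\lambda,\mu,t)$, and an
integrable linear Pfaffian system with algebraic coefficients for a vector $\mathsf K(x;\lambda,\mu,t)$,
$x\in Y$, all independent of the phase variables, with the following property. Near a general point of a
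general solution of the nonlinear equation, every entry of $\Phi(\lambda,t)\otimes\Phi(\mu,t)^{-1}$ has the form
\begin{equation}\label{integral}
\int_\gamma\Big\langle\omega,\ \mathsf K(x;\lambda,\mu,t)\otimes
\bigotimes_{i=1}^g\Psi(x_i,t)\otimes\Psi(y_i,t)^{-1}\Big\rangle .
\end{equation}
Here $\omega$ is a vector of algebraic forms of degree at most $g$ on $Y$, rational in the phase variables,
and $\gamma$ is a rapid decay cycle whose simplices carry solutions $\mathsf K$, columns of $\Psi(x_i,t)$ and
rows of $\Psi(y_i,t)^{-1}$.
\end{theorem}

In particular $\Phi(\lambda,t)$ itself is of the form \eqref{integral} up to a scalar factor independent of
$\lambda$. The kernels $e^{\lambda x}$ and $(\lambda-x)^\alpha$ of the Laplace and Euler transforms are the
simplest instances of $\mathsf K$.

The proof is modelled on the Fourier--Mukai transform for connections \cite{Lau}. For $r=2$, $g=1$, such a
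transform was constructed by Arinkin \cite{Ar} and by Arinkin and Fedorov \cite{AF} as a case of the
geometric Langlands correspondence. The role of a product of $g$ wave functions comes from Sklyanin's
separation of variables \cite{Sk}; see also Kontsevich and Odesskii \cite{KO}. We do not use any Langlands
equivalence. We pass to a semiclassical limit, in which the phase space is fibred in Jacobians, and work
near one Jacobian.

Section~\ref{sec:standard} describes the standard systems and states the theorem algebraically.
Sections~\ref{sec:extension} and~\ref{sec:limit} treat the second pair. Section~\ref{sec:boundary}
compactifies the phase space. Section~\ref{sec:kernel} constructs the kernel, and
Section~\ref{sec:integral} derives \eqref{integral}. Appendix~\ref{app} proves a lemma on invariant divisors.
We obtain the following results.
\begin{enumerate}
\item In the semiclassical limit, $\Phi(\lambda)\otimes\Phi(\mu)^{-1}$ defines a homogeneous vector bundle on
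the Jacobian of the spectral curve of the \emph{standard} system; see Proposition~\ref{homogeneous}.
\item The differential module of $\Phi(\lambda)\otimes\Phi(\mu)^{-1}$ is a subquotient of a Gauss--Manin system
formed from the standard system and a holonomic kernel; see Theorem~\ref{algebraic}.
\item The representation \eqref{integral} holds for all values of the formal monodromy exponents; see
Section~\ref{sec:integral}.
\end{enumerate}

\section{Standard Systems and Their Semiclassical Limit}\label{sec:standard}

\subsection{The Phase Space}\label{phase}

Let $X=\mathbb P^1$, $D=\sum n_ia_i$, $\Omega=\Omega^1_X(D)$ and $U=X\setminus D$. We assume that $r\ge2$ and
\[
g=(r-1)\big(r(\deg D-2)/2-1\big)\ge1,
\]
and we exclude the case of three simple poles, where there is nothing to deform.

Let $a$ be a pole of order $n_a$ and put $z=x-a$. If $n_a=1$, we fix $r$ exponents $\theta$ and put
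$\varphi=0$. If $n_a\ge2$, we fix a partition of $r$. To each part $l$ we attach an exponent $\theta$, counted
$l$ times, and the $l$ conjugates of
\[
\varphi=\sum_{i=1}^{l(n_a-1)}\tau_iz^{-i/l}.
\]
The exponents are arbitrary complex numbers with total sum zero. The poles $a$ and the coefficients $\tau_i$
are the times. The products $\prod(P-d\varphi-\theta\,dz/z)$, with $r$ factors at each pole, define a
polynomial $\chi=P^r+\sum\chi_jP^{r-j}$ with $\chi_j\in H^0(D,\Omega^j)$. The system \eqref{standard} is
\emph{standard} if $A\,dx$ has poles bounded by $D$, its restriction to $D$ has characteristic polynomial
$\chi$, and each leading coefficient is regular, that is, has one Jordan block for each eigenvalue. When all
$l=1$ these are the systems of \cite{JMU}.

We identify \eqref{standard} with the connection $\nabla=d+A^Tdx$, so that solutions are horizontal sections
of the dual. We also need $\hbar$-connections, for which $\nabla(fv)=f\nabla v+\hbar\,df\otimes v$. The
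following facts are well known; compare \cite{In,IK}.

Stable $\hbar$-connections of degree zero with prescribed $\chi$ and regular leading coefficients have a
quasi-projective moduli scheme \cite{Si}. It is smooth over the parameters. Indeed, the obstruction space is
dual to the space of scalar endomorphisms, and the determinant is unobstructed. There is a universal bundle
$E$, because scalars act with weight one on an eigenline of a leading coefficient. For $\hbar=1$, the
standard systems with smooth spectral curve form an irreducible variety of dimension $2g$ \cite{BNR}. We let
$M$ be the component of the moduli scheme that contains it.

At a multiple pole the formal completion $\hat E$ splits according to the partition. A summand of rank $l$
has an endomorphism $w$ with $w^l=z$ and $[\nabla,w]=\hbar\,dw$, as one sees by shearing and diagonalizing.
Let $\epsilon^2=0$. The replacements
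\begin{equation}\label{reglue}
\hat E\mapsto(1+\epsilon w^{-i})\hat E\quad\text{(in one summand)},\qquad
\hat E\mapsto(1+\epsilon\nabla_{\partial/\partial x})\hat E
\end{equation}
change $\tau_i$ and $a$, respectively, by $\pm\epsilon\hbar$, and leave $E|_U$ unchanged. They define regular
derivations of the structure sheaf of the moduli scheme. For $\hbar=1$ we get commuting derivations
$\partial_j$ of $\cO_M$ which extend $\partial/\partial t_j$. These are the isomonodromy equation. They lift to
$E|_{M\times U}$ up to scalar functions on $M$, so $E\boxtimes E^\vee$ has a flat connection in all variables.

\begin{remark}
The Painlev\'e equations are usually written with all times but one normalized by a M\"obius map and a scalar
factor. A pair for a normalized equation pulls back to a pair in all the times, so it is covered here.
Auxiliary functions which enter a pair only by conjugation, such as $f$ and $g$ in \cite{JKT1}, should be
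gauged away before Definition~\ref{def} is applied.
\end{remark}

\subsection{Algebraic Form of the Theorem}

Let $k$ be a finite extension of $\C(t)$ over which the admissible pair, its singular points and its
exponential factors are defined. We regard $M$ and the smooth projective curve $X'$ as varieties over $k$.
The pair is a vector space $V$ over $k(M\times X')$ with commuting operators $\nabla_\lambda,\nabla_j$.

Put $k'=k(X'\times X')$, with coordinates $\lambda,\mu$. Let $\eta$ be the generic point of $M_{k'}$ and
$\F=k'(M)$. The two pull-backs of $V$ give the $\F$-space $W_\eta=V_\lambda\otimes V_\mu^\vee$. It is an external
product of absolutely irreducible modules, so it is irreducible under $\nabla_\lambda,\nabla_\mu$. For
constants $y_1,\dots,y_g$ we put
\[
G=E^{\boxtimes g}\otimes E_{y_1}^\vee\otimes\dots\otimes E_{y_g}^\vee\qquad\text{on }M\times X^g .
\]
Let $\cD$ be the ring of differential operators on $U^g$ over $k'$. A \emph{kernel} is a holonomic
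$\cD$-module with a compatible action of the commuting derivations
$\partial/\partial t_j,\partial_\lambda,\partial_\mu$. This notion does not involve $M$.

\begin{theorem}\label{algebraic}
For general $y_1,\dots,y_g\in\C$ there is a kernel $\cK$ such that $W_\eta$, with its connection in
$t,\lambda,\mu$, is a subquotient of $H^g_{\rm dR}(U^g,\cK\otimes G_\eta)$.
\end{theorem}

\subsection{The Semiclassical Limit}

Substitute $\tau_i=s_i/\hbar$, and let $\kappa$ be an algebraically closed field of infinite transcendence
degree over $\C(a,s)$. The substitution extends to an embedding of $k'$ in $K=\kappa((\pi))$, where $\hbar$ is
a power of $\pi$. Put $R=\kappa[[\pi]]$. The polynomial $\chi$ of the $\hbar$-connection $\hbar\nabla$ is formed
from $s$ and $\hbar\theta$, so it is defined over $R$. Let $\chi^0$ be its reduction.

Let $\rho:S\to X_\kappa$ be the total space of $\Omega$, with tautological section $P$. Let $\bB$ be the linear
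system of curves
\begin{equation}\label{system}
f_0P^r+f_1P^{r-1}+\dots+f_r=0,\qquad f_j\in H^0(X,\Omega^j),\quad f_j|_D=f_0\chi^0_j .
\end{equation}
The members with $f_0\neq0$ form an affine space $B$ of dimension $g$. A general member $C_b$ is smooth and
connected of genus $g$. Over $U$ and over the simple poles, smoothness holds because $\Omega^r(-D)$ has no
base points. Over the multiple poles it follows from the form of $\varphi$. By adjunction, the members with
$f_0=0$, with $\rho^{*}D$ subtracted, cut out the complete canonical system on $C_b$. Hence:
\begin{itemize}
\item[$(*)$] if $q_1,\dots,q_g$ are distinct points of a smooth $C_b$ over $U$ and $h^0(\sum q_i)=1$, then
$C_b$ is the only member of $\bB$ through them.
\end{itemize}

The Higgs bundles with smooth spectral curve $C_b$ form $J_b=\Pic^{g+r-1}(C_b)$ \cite{BNR}. The moduli scheme
over $R$ thus has a smooth integral open subscheme $\cM$ with generic fibre $M_K$, whose special fibre $\cM_0$
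is the union of the $J_b$ over a dense open set $B^\circ\subset B$. Let $J$ be the generic fibre of
$\cM_0\to B^\circ$.

We call a closed subset of $M_{k'}$ \emph{vertical} if its closure in $\cM$ does not meet $J$. We may remove
such a subset, at the cost of shrinking $B^\circ$. A divisor in $M$ is \emph{invariant} if all $\partial_j$
preserve its ideal. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{vertical}
Invariant divisors are vertical.
\end{lemma}

\section{Extension of an Admissible Pair over the Phase Space}\label{sec:extension}

We use the existence and uniqueness of isomonodromic deformations in the following form \cite{Mal},
\cite[Chapter~4]{Mo}. Take a family of compact curves over a disc, with disjoint marked sections and
holomorphically varying exponential factors. Assume that the ramification indices and the pole orders of
the factors and their differences are constant. Then restriction to any fibre is an equivalence between
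flat meromorphic connections on the family with good formal structure and these factors, and meromorphic
connections on the fibre with these factors.

\begin{lemma}\label{lattice}
Let $Z\subset M$ be a prime divisor which is not invariant, with local equation $z$. Over the local ring of
$M\times X'$ at the generic point of $Z\times X'$, the space $V$ has a $\nabla_\lambda$-stable lattice with
absolutely irreducible reduction. Every $\nabla_\lambda$-stable lattice is a multiple of it. It is preserved by
$\nabla_j-f_j$ for some $f_j\in k(M)$.
\end{lemma}

\begin{proof}
Spread out all data over the space of times. They are defined over a countable algebraically closed field
$k_0\subset\C$. Choose a complex point of $Z$ generic over $k_0$, and a derivation $\partial_j$ transversal to
$Z$. Let $\mathbb D$ be a small disc on its integral curve through this point, with coordinate $z$. Restriction to
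$\mathbb D$ embeds the $k_0$-form of $\cO_{M,Z}$ in $\C\{z\}$ and preserves the uniformizer. By (i), the connection
$V_z$ is irreducible for all but countably many $z$. By (ii), its singular points and exponential factors do
not degenerate at $z=0$, since the times are generic there.

Extend $V_{z_1}$, for a very general $z_1$, to an isomonodromic family $V'$ over all of $\mathbb D$. Then $V'_0$ is
irreducible, and $V'\cong V$ near $z_1$. Horizontal maps $V'_z\to V_z$ with bounded poles are the solutions of a
finite linear algebraic system whose coefficients are meromorphic on $\mathbb D$. This system has a nonzero solution
for all $z$ near $z_1$, hence a nonzero meromorphic solution. So $V\cong V'$ over $\C((z))$, and there $V$ has a
$\nabla_\lambda$-stable lattice $\mathfrak L'$ with irreducible reduction.

Any stable lattice can be scaled to lie in $\mathfrak L'$ but not in $z\mathfrak L'$, and then it equals
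$\mathfrak L'$ by irreducibility. The intersection of $\mathfrak L'$ with the $k_0$-form of $V$ is a stable
lattice, so it generates a multiple of $\mathfrak L'$. Its reduction is therefore absolutely irreducible, and
uniqueness follows as before.

Finally, suppose that $z^e(\nabla_j-f)$ preserves the lattice, with $e>0$ and $f\in k(M)$. Modulo $z$ this
operator is linear over functions and commutes with $\nabla_\lambda$. By Schur's lemma it is an element of
$k(Z)$. Changing $f$ we lower $e$ by one, and we repeat until $e=0$.
\end{proof}

\begin{proposition}\label{extension}
After finitely many invariant divisors are removed from $M$, the space $V$ extends to a reflexive sheaf $\cV$
on $M\times X'$ such that:
\begin{enumerate}
\item[(a)] the connection along $X'$ has no poles outside $M\times\Sigma$, where $\Sigma\subset X'$ is finite;
\item[(b)] it is absolutely irreducible over the generic point of every non-invariant divisor of $M$;
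\item[(c)] the reflexive hull $W$ of $\cV_\lambda\otimes\cV_\mu^\vee$ on $M_{k'}$ is preserved by
$\nabla_\lambda,\nabla_\mu$ and all $\nabla_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over the generic point of $M$ choose a bundle with connection whose poles are the non-apparent singular
points. Spread it out over an open set $M_1$, so small that the $\nabla_j$ have no poles along $Z\times X'$ for
divisors $Z\subset M_1$. Remove the invariant divisors contained in $M\setminus M_1$, use Lemma~\ref{lattice} at
the other ones, and extend reflexively. This gives (a), and (b) follows from the uniqueness in that lemma.

It suffices to check (c) in codimension one. Along divisors that come from $M$, the scalars $f_j$ cancel in
$W$. Along a divisor of $M\times X'$ that dominates both factors, the completed lattice is spanned by the
formal solutions of $\nabla_\lambda v=0$, and $\nabla_j$ preserves these solutions.
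\end{proof}

\section{Semiclassical Limit of an Admissible Pair}\label{sec:limit}

A bundle on an abelian variety is \emph{homogeneous} if it is an iterated extension of line bundles from
$\Pic^0$.

\begin{proposition}\label{homogeneous}
The sheaf $W$ has an extension to $\cM$ which is locally free along $J$ and whose restriction to $J$ is
geometrically homogeneous.
\end{proposition}

We shall see that irreducibility in $\lambda$ makes the normalization of $\cV_\lambda$ almost positive. On a
projective variety this would force flatness (compare \cite{HIM}). Here only the limit $J$ is complete, so a
direct argument is needed. In this section $V$ denotes the sheaf $\cV_\lambda$ on $M_K$, and $\delta=c_1(V)/n$.
Line bundles on $M_K$ extend uniquely to $\cM$. Degrees are taken on $J$ with respect to a fixed ample class
$h$.

\subsection{Wronskians}

Outside a subset of codimension two in $M$, the sheaf $\cV$ is locally free. For large $a$, the direct image
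$\cH_a$ of $\cV(a\cdot\lambda)$ is there a bundle of rank $m=an+\mathrm{const}$, compatible with base change.
Since $\cH_{a+1}/\cH_a\cong V$, the line bundle $\cL_a=(\det\cH_a)^{-1}$ satisfies
\begin{equation}\label{c1}
c_1(\cL_a)=-m\delta+\nu,\qquad \nu\text{ independent of }a .
\end{equation}
Expand sections at the point $\lambda$ in a formal horizontal frame. The Laurent coefficients are maps
$\cH_a\to V$. On the bundle $\mathbb P(V)$ of quotient lines they give a sequence of maps $\cH_a\to\cO(1)$.

Over a point where the connection is irreducible, these maps have no common kernel. Indeed, a horizontal
covector that kills a nonzero section kills all its derivatives, and these span the connection. Hence the
$m\times m$ minors are sections of $\cO(m)\otimes\cL_a$ with no common zero over such a point. We call them
\emph{Wronskians}. They extend to sections of $\Sym^mV\otimes\cL_a$ wherever $V$ is locally free. By
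Proposition~\ref{extension}(b), their base locus lies over the union of a set of codimension two and
finitely many invariant divisors.

\subsection{Semistable Reduction}

Let $\bV$ be a reflexive extension of $V$ to $\cM$. Then $\bV|_J$ is torsion free of slope $\deg\delta$. We show,
by a variant of Langton's argument \cite{La}, that it can be chosen semistable.

Suppose not. Starting from any $\bV^0$, let $Q_e$ be the Harder--Narasimhan quotient of $\bV^e|_J$ of least
slope, and let $\bV^{e+1}$ be the kernel of $\bV^e\to Q_e$. There is an exact sequence
\[
0\to Q_e\to\bV^{e+1}|_J\to\ker(\bV^e|_J\to Q_e)\to0,
\]
and every torsion free quotient of the last term has larger slope than $Q_e$. So the slopes of the $Q_e$ do not
decrease, and in case of equality $Q_e\to Q_{e+1}$ is generically surjective. The slopes lie in a discrete set
and are less than $\deg\delta$. After renumbering, all maps $Q_e\to Q_{e+1}$ are therefore isomorphisms in
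codimension one. They are induced by multiplication by $\pi$. It follows that $Q^{(e)}=\bV^0/\bV^e$ is locally
free over $\cO_\cM/\pi^e$, with reduction $Q_0$, outside a set of codimension two in $J$.

By \eqref{c1} we can fix $a$ so that the semistable sheaf $\Sym^mQ_0\otimes\cL_a$ has negative slope. Outside a
set of codimension two, $\Sym^mQ^{(e)}\otimes\cL_a$ is an iterated extension of copies of this sheaf, so it has no
sections. Each Wronskian, multiplied by a power of $\pi$, is a section of $\Sym^m\bV^0\otimes\cL_a$. Its image in
$\Sym^mQ^{(e)}\otimes\cL_a$ thus vanishes for all $e$. Now $\varprojlim Q^{(e)}$ is a nonzero free quotient of
$\bV^0$ over the completed local ring at the generic point of $J$. So the Wronskians have a common zero over the
generic point of $M_K$, which is a contradiction.

\subsection{Vanishing of the Discriminant}

Fix $\bV$ with $V_0=\bV|_J$ semistable. Let $g\ge2$, and put $\Delta=2nc_2-(n-1)c_1^2$. We claim that
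\begin{equation}\label{disc}
\Delta(V_0)\cdot h^{g-2}\le0 .
\end{equation}
Remove from $M_K$ the set where $V$ is not locally free, which has codimension at least three. Remove also the
invariant divisors below the base locus. Let $\pr:\mathbb P(V)\to M'$ be the projection to what remains, and let
$\xi=c_1(\cO(1))$ and $\ell=m\xi+c_1(\cL_a)$.

For any subvariety $Z\subset\mathbb P(V)$ of dimension $2g-2+e$, the class $\pr_*(\ell^e\cap[Z])$ is effective or
zero. We use induction on $e\ge0$. If $Z$ is not in the base locus, we cut it by a Wronskian. Otherwise
$\dim\pr(Z)\le2g-2$. The class is then zero or a positive multiple of $[\pr(Z)]$, because $\ell$ is ample on the
fibres.

In particular $\pr_*\ell^{n+1}$ is an effective class of codimension two. Specialization preserves effective
classes and Chern classes \cite[\S20.3]{Fu}. By Lemma~\ref{vertical}, the removed sets do not affect the
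specialization to $J$. So $\pr_*(\xi-\delta+\nu/m)^{n+1}$, which is a polynomial in Chern classes, has
nonnegative degree on $J$. As $a\to\infty$ it tends to $\pr_*(\xi-\delta)^{n+1}=-\Delta/2n$. This proves
\eqref{disc}.

\begin{proof}[Proof of Proposition~\ref{homogeneous}]
We use the following theorem \cite[Theorem~IV.4.1]{Na}, \cite{FL}. On a smooth projective variety of
dimension $g$ in characteristic zero, a semistable reflexive sheaf has $\Delta\cdot h^{g-2}\ge0$. In case of
equality it is locally free and its endomorphism bundle is numerically flat. For $g=1$ the conclusion holds
for all semistable bundles.

Passing to the double dual lowers $\Delta$ by $2n$ times the codimension two cycle of $V_0^{\vee\vee}/V_0$. So by
\eqref{disc}, $V_0^{\vee\vee}$ is locally free with $\Delta\cdot h^{g-2}=0$, and $V_0^{\vee\vee}/V_0$ has support of
codimension at least three in $J$. Suppose that this support is not empty, and localize $\cM$ at one of its
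generic points, with maximal ideal $\fm$. The local ring is regular of dimension at least four. Since $\bV$ is
reflexive, $H^1_\fm(\bV)=0$ and $H^2_\fm(\bV)$ has finite length. Also $H^2_\fm(V_0)=H^2_\fm(V_0^{\vee\vee})=0$.
Hence $\pi$ acts surjectively on $H^2_\fm(\bV)$, and this group vanishes. Then
$V_0^{\vee\vee}/V_0=H^1_\fm(V_0)=0$, a contradiction. Thus $\bV$ is locally free along $J$.

The same argument applies to $\cV_\mu$. The two limits have the same first Chern class in the
N\'eron--Severi group of the geometric fibre $J$. Indeed, their difference lies in the image of a divisible
group, namely the Jacobian of $X'$ over $\overline K$, under the homomorphism defined by $\det\cV$. So the
theorem just quoted applies to the direct sum of the two limits, and shows that the limit of $W$ is
numerically flat. Such a bundle is filtered by unitary flat bundles \cite[Theorem~1.18]{DPS}. On an abelian
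variety it is therefore homogeneous.
\end{proof}

From now on we shrink $M_{k'}$ and $B^\circ$ so that $W$ is a vector bundle on $\cM$ and all $W|_{J_b}$ are
homogeneous.

\section{Linearization at the Boundary of the Phase Space}\label{sec:boundary}

We extend the standard system to a compactification by allowing a degenerate matrix in front of the
derivative. Systems of this shape are the secondary linearizations of \cite{JKT1} and the $\phi$-connections
of \cite{IIS}.

\begin{lemma}\label{boundary}
There is a normal integral projective $R$-scheme $\bM$, containing $\cM$ as the complement of an effective
Cartier divisor $\Xi$, with the following property. The triple $(E,\mathrm{id},\nabla)$ extends to vector
bundles $E',E''$ on $\bM\times X$ and maps
\[
\iota:E'\to E'',\qquad\nabla:E'\to E''\otimes\Omega,\qquad\nabla(fv)=f\nabla v+\hbar\,df\otimes\iota v .
\]
For each point $u$ of the special fibre, $\det(P\iota-\nabla)=0$ is a member $C(u)$ of $\bB$. If
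$C(u)\in B^\circ$, then $u\in\cM$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the sheaf of algebras on $X_R$ generated by $\cO$ and $\Omega^{-1}\subset T_X$, with all
commutators multiplied by $\hbar$. Then $E$ is a $\Lambda$-module and $\Lambda/\pi=\rho_*\cO_S$. After twisting $E$
by a line bundle on $\cM$, choose a bundle $E_0$ on $X$ with a surjection $E_0\to E$. The bundles
$E_j=\Lambda_{\le j}\otimes E_0$ also surject onto $E$. So $E^\vee\subset E_j^\vee$ defines a morphism from $\cM$ to a
Quot scheme of $E_j^\vee$. Choose $\bM$ so that these morphisms extend for $j=r-1,r$.

The universal kernels are vector bundles. Let $E',E''$ be their duals. The maps $E_{r-1}\to E'$ and $E_r\to E''$
are surjective outside a set that is finite over $\Xi$, and so has codimension at least two. Off this set,
inclusion and left multiplication induce $\iota$ and $\nabla$. These extend everywhere by normality.

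Suppose that $\det(P\iota-\nabla)$ vanishes identically at $u$. Work over an algebraic closure of the function
field of $u\times X$, where $E_j$ is the space of $E_0$-valued polynomials in $P$ of degree at most $j$. For each
scalar $c$ there is a nonzero functional on $E''$ that kills the image of $c\iota-\nabla$. Its pull-back to $E_r$
is nonzero and kills $(P-c)E_{r-1}$, so it factors through evaluation at $c$. For $r+1$ values of $c$ these
functionals are linearly independent. This is impossible, since $E''$ has rank $r$.

The coefficient $f_0=\det\iota$ is constant along $X$, because $\deg E'=\deg E''$. On $\bM\times D$ the map $\nabla$
is linear, and $\det(P\iota-\nabla)=f_0\chi$, since this holds over $\cM$. So $C(u)$ satisfies \eqref{system}.

If $C(u)\in B^\circ$, then $\iota$ is invertible near $u\times X$. The family $(E',\iota^{-1}\nabla)$ then defines a
morphism from a neighbourhood of $u$ to $\cM$. It is the identity on a dense open set, so $u\in\cM$.
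\end{proof}

\section{Construction of the Kernel}\label{sec:kernel}

\subsection{Choice of the Auxiliary Points}

Fix $b\in B^\circ(\kappa)$ and put $C=C_b$. On $J_b\times X$ we have $E=\rho_*\cP$ for a Poincar\'e bundle $\cP$.
Put
\[
F=W^\vee\otimes E_{y_1}^\vee\otimes\dots\otimes E_{y_g}^\vee,\qquad\text{so that}\qquad
W^\vee\otimes G=F\otimes E^{\boxtimes g}.
\]
For $q\in C^g$ let $\cP_q=\bigotimes\cP_{q_i}$. The bundle $F\otimes\cP_q$ on $J_b$ is homogeneous. The classes
of its factors in $\Pic^0(J_b)\cong\Pic^0(C)$ are $\alpha+\sum q_i-\sum q_i'$, where $\rho(q_i')=y_i$ and $\alpha$
runs over a finite set independent of $y$. Let $\Gamma_0$ be the set of $q$ for which one of these classes is
zero. For $q\notin\Gamma_0$ the bundle $F\otimes\cP_q$ has no cohomology. Put
$\Gamma=\rho^{-1}\rho(\Gamma_0)\subset C^g$.

Let $T\subset S^g$ be the open set of tuples over $U$ that lie on a unique member $\beta(q)$ of $\bB$, with
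$\beta(q)\in B^\circ$. A proper closed subset of $C^g$ maps to a proper closed subset of $\Pic^g(C)$. For general
$y\in\C^g$, none of the classes $\sum q_i'-\alpha$ lies in the latter. By $(*)$ we may therefore fix $y$ so that
\emph{$\Gamma$ is finite and contained in $T$}.

Let $\Lambda_g=\Lambda^{\boxtimes g}$. For a coherent $\Lambda_g$-module $Q$, the quotient $Q/\pi Q$ is a coherent
sheaf on $S^g$. Let $\dim_\Gamma Q$ be the largest dimension of its support at a point of $\Gamma$. We call $Q$
\emph{negligible} if this support misses $\Gamma$, and then put $\dim_\Gamma Q=-\infty$. By the Artin--Rees lemma
for the central element $\pi$, the value of $\dim_\Gamma$ on the middle term of a short exact sequence is the
maximum of its values on the outer terms.

These notions depend only on $Q|_{U^g}$, and they apply to right modules too. An arbitrary module is
negligible if its finitely generated submodules over $U^g$ are. Since $\cD\otimes_{k'}K=\Lambda_g(U^g)[1/\pi]$, we
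may call a $\cD$-module negligible if its extension to $K$ is.

\subsection{The Direct Image along the Phase Space}

Let $N$ be the derived direct image of $W^\vee\otimes G$ under $\cM\times X^g\to X^g$. It is a complex of
$\Lambda_g$-modules. For a scheme $Z$ over $\cM$, let $N(Z)$ be the same direct image formed with $Z$ in place of
$\cM$. Thus $N(J_b)$ is a perfect complex on $C^g$ supported on $\Gamma_0$.

\begin{lemma}\label{coherent}
The complex $N$ is the direct limit of bounded complexes $N_0\to N_1\to\cdots$ with coherent cohomology such
that:
\begin{enumerate}
\item[(a)] $H^j(N_i)$ is negligible for $j\ne g$, and $\dim_\Gamma H^g(N_i)\le g$;
\item[(b)] the cone of $N_i\to N$ has negligible cohomology;
\item[(c)] the derived restriction of $N_i\otimes^L\kappa$ to $C^g\cap T$ is $N(J_b)$, which has cohomology only
in degree $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\bM\times X$ consider the complex
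\[
\mathcal E=[\Lambda\otimes\Omega^{-1}\otimes E'\to\Lambda\otimes E''],\qquad
1\otimes\partial\otimes v\mapsto\partial\otimes\iota v-1\otimes\nabla_\partial v .
\]
Over $\cM$ it is the Spencer resolution of $E$. Let $\overline F$ be a torsion free coherent extension of $F$ to
$\bM$, and let $N_i$ be the direct image of $\overline F(i\Xi)\otimes\mathcal E^{\boxtimes g}$. It has coherent
cohomology because $\bM$ is projective, and $\varinjlim N_i=N$.

Modulo $\pi$, the complex $\mathcal E$ becomes the pencil $P\iota-\nabla$. So $\mathcal E^{\boxtimes g}/\pi$ is
exact at $(u,q)$ unless $C(u)$ passes through all the $q_i$. If $q\in T$, Lemma~\ref{boundary} then forces
$u\in J_{\beta(q)}$. Over $T$ the boundary thus makes no contribution. For every $i$, the complex
$N_i\otimes^L\kappa$ is there the direct image of one and the same vector bundle under the smooth projective
morphism $\cM_0\times_BT\to T$ of relative dimension $g$.

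This direct image is a perfect complex in degrees $0,\dots,g$. Its restriction to $\beta^{-1}(b)=C^g\cap T$ is
$N(J_b)$, which has finite support. Since $\dim B=g$, its own support has dimension at most $g$ near $\Gamma$.
By the acyclicity lemma, a complex of vector bundles in degrees $0,\dots,g$ on a smooth variety, exact outside
codimension $g$, has cohomology only in degree $g$. This applies to $N(J_b)$ and, near $\Gamma$, to
$N_i\otimes^L\kappa$. Statements (a) and (b) now follow from the injections
$H^j(Q)/\pi\hookrightarrow H^j(Q\otimes^L\kappa)$, applied to $N_i$ and to the cones of $N_i\to N_{i'}$.
\end{proof}

\subsection{The Holonomic Part}

Let $N'=R\Gamma(M_{k'}\times U^g,W^\vee\otimes G)$, computed by a \v Cech complex. It is a complex of
$\cD$-modules, and $N'\otimes K=N(U^g)[1/\pi]$. By Proposition~\ref{extension}(c), the derivations
$\partial_j,\partial_\lambda,\partial_\mu$ act on it. Put $H=H^g(N')$.

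\begin{lemma}\label{holonomic}
There is a kernel $\cK_0\subset H$ such that $H/\cK_0$ is negligible.
\end{lemma}

\begin{proof}
We adapt the Gabber--Kashiwara proof of equidimensionality. By Lemma~\ref{coherent}, there is a finitely
generated $H'\subset H$ such that $H/H'$ is negligible and the lattices in $H'\otimes K$ have $\dim_\Gamma\le g$. Let
$\cK_1$ be the largest holonomic submodule of $H'$, and put $Q=H'/\cK_1$. The ring $\cD$ has global dimension $g$,
and $\Ext^g(Q,\cD)$ is dual to the largest holonomic submodule of $Q$ \cite{Bj}. Hence $\Ext^j(Q,\cD)=0$ for
$j\ge g$.

For a lattice $Q_R$ in $Q\otimes K$ there are injections
\[
\Ext^j(Q_R,\Lambda_g)/\pi\hookrightarrow\Ext^j_{\cO}(Q_R/\pi,\cO_{S^g})\qquad\text{over }U^g .
\]
For $j<g$ the right side vanishes near $\Gamma$, where the support has codimension at least $g$. So all
$\Ext^j(Q,\cD)$ are negligible. The same injections show that the functors $\Ext^i(-,\cD)$ take finitely generated
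negligible modules to negligible ones. By biduality $Q$ is negligible, and so is $H/\cK_1$.

Holonomic modules have finite length. So there is a minimal $\cK_0\subset\cK_1$ with $H/\cK_0$ negligible. Each of
the derivations induces a $\cD$-linear map $\cK_0\to H/\cK_0$. Its kernel again has negligible quotient in $H$, so
the map is zero. Thus the derivations preserve $\cK_0$.
\end{proof}

\subsection{The Evaluation Map}

Restriction to the generic point of $M$ gives a morphism $\ev:N'\to W_\eta^\vee\otimes G_\eta$ which commutes with
the derivations. Let $N^\flat\subset\tau_{\le g}N'$ be the preimage of $\cK_0$. The next two lemmas refer to the
derived category of $\cD$-modules.

\begin{lemma}\label{vanishing}
The restriction of $\ev$ to $\tau_{<g}N'$ is zero.
\end{lemma}

\begin{proof}
The module $G_\eta$ is a direct summand of its extension to $K(M)$. So it suffices to prove that
$\tau_{<g}N\to N(\operatorname{Spec}K(M))$ vanishes as a morphism of complexes of $\Lambda_g$-modules on $X^g$.

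Put $N''=\tau_{<g}N_i$. By the Spencer resolution, $N''$ is built from finitely many modules induced from vector
bundles. Since $X^g$ is proper, there is a perfect complex $Q$ on $\cM$ with
\[
\RHom(N'',N(Z))=R\Gamma(Z,Q|_Z)
\]
for schemes $Z$ over $\cM$. Over $K(M)$ these groups are finite dimensional. So no $\varprojlim^1$ term arises as
$i\to\infty$, and we may treat each $i$ separately.

By Lemma~\ref{coherent}(a), the support of $N''\otimes^L\kappa$ misses $\Gamma$. The complex $N(J_b)$ is supported
on $\Gamma$. Hence $\RHom(N'',N(J_b))=0$. The conormal bundle of $J_b$ in $\cM$ is an extension of trivial bundles,
so the same vanishing holds for every infinitesimal neighbourhood of $J_b$.

Take a closed point $u\in J_b$, with maximal ideal $\fm$. The class of evaluation in $H^0(Q_u)$ then vanishes in
$H^0(Q_u/\fm^eQ_u)$ for every $e$. By Krull's intersection theorem it is zero. So it is zero at the generic
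point.
\end{proof}

\begin{lemma}\label{nonvanishing}
The restriction of $\ev$ to $N^\flat$ is not zero.
\end{lemma}

\begin{proof}
We work over $U^g$. If the restriction is zero, then $\ev$ factors through $N'/N^\flat$, whose cohomology is
negligible. The perfect complex $N_0[1/\pi]$ maps into a finitely generated subcomplex $N''$ of
$(N'/N^\flat)\otimes K$. Enlarge $N''$, from the top degree down, until its cohomology injects into that of the
whole complex. This cohomology is then negligible.

The factorization of $\ev$ on $N_0[1/\pi]$ through $N''$ is defined over a dense open subset of $M_K$. Since $\cM$
is smooth, there is a point $u\in\cM(R)$ whose generic point lies in this subset and whose closed point $u_0$
lies in $J_b$.

Choose $q\in\Gamma_0$ so that $F\otimes\cP_q$ has a trivial line subbundle. Let $\hat G$ be the completion of
$(W^\vee\otimes G)|_{u\times X^g}$ at the closed point $\rho(q)$. It is $\pi$-adically complete and has no
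$\pi$-torsion. Its reduction $\hat G_0$ is a sum of free modules over the completed local rings of $C^g$ at
points of $\Gamma$.

For a finitely generated negligible module $Q$, the complex $\RHom(Q,\hat G)$ is acyclic modulo $\pi$, and hence
acyclic. So $\RHom(N'',\hat G[1/\pi])=0$. Evaluation at $u$ therefore gives a $\pi$-torsion element of
$\Hom(N_0,\hat G)$.

On the other hand, by Lemma~\ref{coherent}(c),
\[
\RHom(N_0,\hat G)\otimes^L\kappa=\RHom_{\cO_{C^g}}(N(J_b),\hat G_0).
\]
The complex $N(J_b)$ is a module of finite length placed in degree $g$, and $C^g$ is smooth of dimension $g$. So
the right side is concentrated in degree zero, and $\Hom(N_0,\hat G)$ has no $\pi$-torsion. Our element is thus
zero. But the derived fibre at $q$ of its reduction is the evaluation map
\[
R\Gamma(J_b,F\otimes\cP_q)\to(F\otimes\cP_q)_{u_0},
\]
which is nonzero on the section of the trivial subbundle. This is a contradiction.
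\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
The triangle $\tau_{<g}N'\to N^\flat\to\cK_0[-g]$ gives an exact sequence
\[
\Ext^g_\cD(\cK_0,G_\eta)\to\Hom(N^\flat,G_\eta)\to\Hom(\tau_{<g}N',G_\eta)
\]
of $\F$-spaces with connection in $t,\lambda,\mu$. To obtain the connections, resolve $G_\eta$ injectively over the
ring generated by $\cD\otimes\F$ and the derivations; this ring is flat over $\cD$.

Evaluation is a horizontal map from $W_\eta$ to the middle term. It is nonzero by Lemma~\ref{nonvanishing}, and
hence injective, since $W_\eta$ is irreducible. By Lemma~\ref{vanishing} its image lies in the image of the first
term. Finally,
\[
\Ext^g_\cD(\cK_0,G_\eta)=H^g_{\rm dR}(U^g,\cK\otimes G_\eta),
\]
where $\cK$ is the holonomic dual of $\cK_0$.
\end{proof}

\section{The Integral Representation}\label{sec:integral}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a smooth affine dense open subset $Y$ of the support of $\cK$, along which $\cK$ is the direct image of a
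vector bundle $\cK_Y$ with connection. The derivations make this connection integrable in all the variables
$x,\lambda,\mu,t$. The map from $\cK$ to the direct image of $\cK_Y$ has kernel and cokernel with smaller support,
and these are again kernels in our sense.

An irreducible subquotient of the middle term of an exact sequence is a subquotient of one of its neighbours.
By induction on the support, $W_\eta$ is therefore a subquotient of
\[
H^j_{\rm dR}(Y,\cK_Y\otimes G_\eta|_Y)
\]
for some such $Y$ and $\cK_Y$ over $k'$, and some $j\le\dim Y\le g$. This is a Gauss--Manin system of finite rank.
The subquotient relation holds on a dense Zariski open set of times, phase variables and $(\lambda,\mu)$.

Restrict to a small piece of a solution of the nonlinear equation inside this set. An entry of
$\Phi(\lambda)\otimes\Phi(\mu)^{-1}$ is the value of a horizontal functional on a basis vector of $W_\eta$. Lift the
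vector to a de~Rham class, represented by a form $\omega$. Lift the functional to the submodule, and extend it
to a horizontal functional on the whole Gauss--Manin system. By Hien's theorem \cite{Hi}, integration is a
perfect pairing between the de~Rham cohomology of a flat connection on a smooth quasi-projective variety and
the rapid decay homology of its dual. So the functional is integration over a rapid decay cycle $\gamma$ which
varies continuously with the parameters. This is \eqref{integral}.
\end{proof}

\begin{remark}
The kernel is determined by the construction in Lemma~\ref{holonomic}, but we give no closed formula for it.
The theorem expresses every admissible pair through the standard one. We do not claim an inverse
transformation, and none can exist in general, since Definition~\ref{def} allows pairs that do not determine
the phase variables. If two standard systems give the same nonlinear equation, with the same times and phase
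variables, then the theorem applies in both directions. Equations that have no standard linear system, and
pairs whose true singular points move with the phase variables, are not treated here.
\end{remark}

\appendix
\section{On Invariant Divisors of the Isomonodromy Equation}\label{app}

We prove Lemma~\ref{vertical} in three steps.

\emph{The limit of the flow.} The operations \eqref{reglue} define derivations of $\cO_\cM$. Modulo $\pi$ they
commute with the Higgs field, so they preserve the spectral curve. They act on $J_b$ as the constant vector
field given by the class in $H^1(C_b,\cO)$ of a polar part. We show that one of these fields is nonzero.

If there is a multiple pole, then $w$ is a local coordinate at a point of $C_b$. The class of $1/w$ is nonzero
because $g\ge1$.

If all poles are simple, then $\deg D\ge4$ and $f_1=0$. We take the polar part of $p=P/dx$ over a pole $a$. A
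variation of $b$ gives a holomorphic form $\dot p\,dx$, and its Serre pairing with this polar part is
\[
\operatorname{Res}p\,\dot p\,dx=-\operatorname{Res}_a\dot f_2/dx .
\]
Here $\dot f_2$ is an arbitrary quadratic differential with at most simple poles on $D$. So the pairing is not
identically zero.

\emph{The Jacobian is simple over $\kappa(B)$.} We may assume $g\ge2$. The generic curve $C$ has a rational point
over a pole. So endomorphisms of its Jacobian come from divisors on $C\times C$ defined over $\kappa(B)$.

Consider the variety of triples $(b,q,q')$ with $q,q'\in C_b$ over $U$. Where $q,q'$ impose independent conditions
on $B$, it is an affine bundle over an open subset of $(U\times\mathbb A^1)^2$. This part has trivial divisor class
group. Its complement in $C\times C$ consists of fibres of the two projections and of pairs with the same
canonical image. These pairs form the diagonal and, if $C$ is hyperelliptic, the graph of the involution. They
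induce the endomorphisms $\pm1$. So the endomorphism ring is $\mathbb Z$, and the Jacobian is simple.

\emph{Conclusion.} The ideal of the closure in $\cM$ of an invariant divisor is preserved by the derivations
above. If this closure met $J$, it would cut out a nonzero effective divisor invariant under a nonzero constant
vector field. The identity component of its stabilizer would be a proper nonzero abelian subvariety defined
over $\kappa(B)$. This is impossible. \qed

\end{document}
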